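\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gg}{\mathfrak{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\trivlist
\item[\hskip\labelsep{\em Proof}\,:]}{\hfill{$\Box$}\endtrivlist}

\title{Uniqueness and moduli of maximal graphs with an arbitrary singular set in Lorentz-Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

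\begin{document}
\maketitle

\begin{abstract}
We prove that a complete embedded maximal surface in $\LL^3$ with a closed discrete set of singularities is determined by its singular set together with one regular point and the tangent plane there. No finiteness, periodicity or condition at infinity is assumed. Thus the moduli space of surfaces with given singularities embeds in $\R^3.$ This follows from a sharp result valid in every dimension: two entire achronal graphs which are maximal wherever they differ can differ on at most two connected open sets. We also deduce uniqueness for the Dirichlet problem, with arbitrary data, on every convex domain other than a half-space or the whole space.
\end{abstract}

\section{Introduction}\label{sec:intro}

A spacelike hypersurface of the Lorentz-Minkowski space $\LL^{n+1}=(\R^n\times\R,|dx|^2-dt^2)$ is called maximal when its mean curvature vanishes. For a graph $t=u(x)$ this means
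\begin{equation}\label{eq:max}
\operatorname{div}\Big(\frac{Du}{\sqrt{1-|Du|^2}}\Big)=0,\qquad |Du|<1 .
\end{equation}
By the theorems of Calabi \cite{calabi} and of Cheng and Yau \cite{cheng-yau}, the entire solutions are affine. The equation admits isolated singularities, at which the graph is tangent to a light cone \cite{kobayashi,ecker}, and once these are allowed there are many global examples. A complete embedded maximal surface in $\LL^3$ with a closed discrete singular set is still an entire graph (see \cite{fl,fls2}). The basic moduli question is how many such surfaces share the same singularities.

The answer is known when the singular set is finite, or finite modulo translations. Klyachin \cite{klyachin} showed that a graph with finitely many singularities is determined by them and by its flux at infinity. Fern\'andez, L\'opez and Souam \cite{fls1} proved that these graphs form a manifold, on which the singular points, the limit normal and the logarithmic growth are coordinates. Hong and Yuan \cite{hong-yuan} treated exterior domains in all dimensions. Periodic surfaces were studied by Fern\'andez and L\'opez \cite{fl}, and recently by Connor and Fujimori \cite{connor-fujimori}. Our starting point is the paper \cite{fls2} of Fern\'andez, L\'opez and Souam, where singly periodic surfaces of finite type are parameterized by their singular points and the normals at their two ends. All of these moduli results rely on an explicit model for the ends.

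For a general singular set there is no such model. The surface need not have a tangent cone at infinity, and it may approach the light cone, where (\ref{eq:max}) degenerates. The results we know of in this setting make assumptions at infinity. Mazet \cite{mazet} proved that bounded solutions on a planar domain are determined by their boundary values. Fern\'andez and L\'opez \cite[Theorem 5.3]{fl-helicoid} bounded by $8/(\varepsilon(2-\varepsilon))$ the number of disjointly supported simply connected maximal graphs with zero boundary values and $|Du|\le 1-\varepsilon.$ Chen, Wang and Zhou \cite{cwz} constructed examples in dimension $n\ge3$ with infinitely many singularities whose fluxes are positive and summable.

In this paper we obtain the optimal bound on the number of moduli for every singular set (Theorem \ref{th:moduli}):

\begin{quote}{\em
Two complete embedded maximal surfaces in $\LL^3$ which have the same closed discrete singular set $F,$ and are tangent at one regular point, coincide. The height and the slope over a regular point embed the space of such surfaces, with the topology of uniform convergence on compact sets, in $\R^3.$ In particular this space has dimension at most three.}
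\end{quote}

For $F=\emptyset$ this is Calabi's theorem. Discreteness plays no role: $F$ may be any closed set whose projection does not disconnect the plane. The statement is a consequence of our Main Theorem, which holds in all dimensions:

\begin{quote}{\em
Let $u,v:\R^n\to\R$ be $1$-Lipschitz functions which solve (\ref{eq:max}) on $\{u\ne v\}.$ Then $\{u\neq v\}$ has at most two connected components. It has at most one if it lies in a half-space, and it is empty if it lies in a dihedral wedge of angle less than $\pi.$}
\end{quote}

Pieces of hyperplanes show that all three assertions are sharp. With $v=0,$ the first one replaces the bound of \cite{fl-helicoid} by $2$ and removes its hypotheses on gradient and topology. The last one gives uniqueness for the Dirichlet problem on all convex domains except half-spaces and $\R^n$ (Corollary \ref{co:convex}). The Euclidean analogue of this is false: Collin \cite{collin} found two minimal graphs over a strip with the same boundary values. We also extend uniqueness in terms of data at infinity to arbitrary singular sets (Corollary \ref{co:infinity}).

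The linear model for the Main Theorem is the fact that at most two nonnegative subharmonic functions of linear growth can have disjoint supports. It belongs to the circle of ideas of the Denjoy-Carleman-Ahlfors theorem and of \cite{friedland-hayman,acf}. The usual proofs use eigenvalue estimates on spheres. These are not available for the equation satisfied by $u-v,$ whose coefficients have no ellipticity bounds. We work instead with the solid regions enclosed by the two graphs, which we call pockets. Each pocket produces, on every other pocket, a positive function that is superharmonic along {\em all} spacelike hyperplanes. Two pockets produce a strictly superharmonic function on a third one. We use it as a conformal factor, and reach a contradiction from the second variation of a longest timelike curve.

Several ingredients have a history. Maximizing the Lorentzian distance between two hypersurfaces is a classical way to prove uniqueness, see \cite{brill-flaherty,bss}. Coupling two points through the reflection that exchanges them comes from probability \cite{lindvall-rogers}, and underlies the two-point maximum principles of \cite{andrews,brendle}. The use of $\la z,z\ra$ as an exhaustion function goes back to \cite{cheng-yau}.

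The paper has two further sections. Section \ref{sec:prelim} collects the causal properties of pockets and some conformal geometry of $\LL^{n+1}.$ Section \ref{sec:main} contains the proof of the Main Theorem and its applications.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2.$ Points of $\LL^{n+1}$ are written $z=(x,t),$ the Lorentzian product is $\la\,,\ra,$ and $\e=(0,1).$ We put
$$\sigma(p,q)=\sigma_q(p)=\la p-q,p-q\ra .$$
The symbols $|\cdot|$ and $D$ denote the Euclidean norm and gradient, and $\nabla$ is the Lorentzian gradient. A {\em causal curve} is a curve $t\mapsto(x(t),t),$ where $x$ is $1$-Lipschitz on a closed, possibly unbounded, interval. Its length element is $ds=\sqrt{1-|x'|^2}\,dt.$

If $\Pi$ is a spacelike linear hyperplane with orthonormal basis $e_1,\dots,e_n,$ we write
$$\Delta_\Pi h=\sum_j\partial_{e_j}^2h,\qquad |\nabla_\Pi h|^2=\sum_j(\partial_{e_j}h)^2 .$$
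Since the normal to $\Pi$ is timelike,
\begin{equation}\label{eq:proj}
|\nabla_\Pi h|^2\ge\la\nabla h,\nabla h\ra .
\end{equation}

\begin{definition}
Let $u:\R^n\to\R$ be $1$-Lipschitz and let $\Omega\subset\R^n$ be open. A point is {\em regular} for $u$ if $u$ is a smooth solution of (\ref{eq:max}) near it. We call $u$ {\em maximal} on $\Omega$ if every point of $\Omega$ is regular. We call $u$ {\em weakly maximal} on $\Omega$ if every point of $\Omega$ is either regular, or interior to a segment over which the graph of $u$ is a lightlike segment.
\end{definition}

Solutions are real analytic near regular points. The weak notion is needed only to pass to limits. Bartnik and Simon proved that a uniform limit of area maximizers on a ball is a maximizer, and that a maximizer is regular off the lightlike segments joining boundary points. Hence:

\begin{theorem}[\cite{bar-sim}, Lemma 1.3 and Corollary 4.2]\label{th:bs}
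A locally uniform limit of functions which are maximal on an open set is weakly maximal on that set.
\end{theorem}

\subsection{Pockets}\label{sub:pockets}

Let $u,v:\R^n\to\R$ be $1$-Lipschitz and weakly maximal on $\{u\ne v\}.$ Put $u^+=\max(u,v)$ and $u^-=\min(u,v).$

\begin{definition}[pockets]
The {\em pocket} over a connected component $U$ of $\{u\ne v\}$ is the closed set
$$P=\{(x,t)\;:\;x\in\overline U,\ u^-(x)\le t\le u^+(x)\}.$$
Its {\em faces} are the graphs of $u^\pm$ over $U.$ For $s>0$ we put $P_s=\{z\;:\;z\pm s\e\in P\}.$
\end{definition}

Thus $P_s$ is the closed set given by $x\in U$ and $u^-+s\le t\le u^+-s.$ The closed Euclidean ball of radius $1/2$ about a point of $P_2$ lies in the interior of $P_1.$

If $b-a$ is timelike and future directed, the {\em diamond} with vertices $a,b$ is the open set of points $z$ such that $z-a$ and $b-z$ are timelike and future directed.

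\begin{lemma}\label{lem:pocket}
Let $P$ be a pocket.
\begin{enumerate}[(i)]
\item If $q$ belongs to another pocket, or to the graph of $u$ over $\{u=v\},$ then $\sigma_q\ge0$ on $P.$
\item A causal curve with both endpoints in $P_s,$ $s>0,$ lies in $P_s.$ A diamond with vertices in $P$ lies in $P.$
\item If $\sigma_q\ge0$ on $P,$ then $\sigma(z,q)\ge|z-q|\ge1$ for all $z\in P_1.$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=(x,t)\in P$ and $q=(x',t').$ In case (i) the segment $[x,x']$ contains a point $x''$ where $u=v.$ Then $|t-u(x'')|\le|x-x''|$ and $|t'-u(x'')|\le|x'-x''|,$ so $|t-t'|\le|x-x'|.$

The functions $t-u^\pm(x)$ are nondecreasing along causal curves, and increasing along timelike segments. So the inequalities defining $P_s$ or $P$ pass from the endpoints to the intermediate points. The projections of these points stay in $\{u\ne v\},$ hence in $U.$ This gives (ii).

Finally, $\sigma(z\pm\e,q)\ge0$ gives $|x-x'|-|t-t'|\ge1.$ Multiplying by $|x-x'|+|t-t'|$ we get (iii).
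\end{proof}

\subsection{Quadrics and diamonds}\label{sub:quadrics}

By a {\em quadric} we mean a function $f(z)=\alpha_f\la z,z\ra+\la\beta_f,z\ra+c_f.$ For two quadrics the expression
$$(f,g):=\la\nabla f,\nabla g\ra-2\alpha_f\,g-2\alpha_g\,f$$
does not depend on $z.$ It defines a symmetric bilinear form of signature $(n+1,2).$ We have
\begin{equation}\label{eq:eval}
(f,\sigma_q)=-2f(q),\qquad (f,1)=-2\alpha_f .
\end{equation}
A quadric with $(f,f)=0$ and $\alpha_f\ne0$ equals $\alpha_f\sigma_q$ for a unique $q.$ At points where $fg\ne0,$ the definition gives
\begin{equation}\label{eq:diff}
\Big\la\frac{\nabla f}{f}-\frac{\nabla g}{g},\frac{\nabla f}{f}-\frac{\nabla g}{g}\Big\ra=\frac{(f,f)}{f^2}+\frac{(g,g)}{g^2}-\frac{2(f,g)}{fg}.
\end{equation}

It is well known that a diamond is conformal to $\R\times\HH^n$ (see for instance \cite{chm}). We need this in the following form. Let $a,b$ be the vertices, $d=\sqrt{-\sigma(a,b)},$ $A=-\sigma_a/d$ and $B=-\sigma_b/d.$ Then $(A,A)=(B,B)=0$ and $(A,B)=2,$ so $\{A,B\}^\perp$ has signature $(n,1).$ Every quadric decomposes as
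$$f=\xi_fA+\eta_fB+w_f,\qquad w_f\in\{A,B\}^\perp,$$
and
\begin{equation}\label{eq:form}
(f,g)=2(\xi_f\eta_g+\xi_g\eta_f)+(w_f,w_g).
\end{equation}
On the diamond we define functions $r>0$ and $\tau$ by $A=re^\tau,$ $B=re^{-\tau}.$

\begin{lemma}\label{lem:diamond}
There are a sheet $\HH$ of the hyperboloid $\{(y,y)=-1\}\subset\{A,B\}^\perp,$ and a map $y$ from the diamond to $\HH,$ such that every quadric satisfies
\begin{equation}\label{eq:decomp}
f=r\,\big(\xi_fe^\tau+\eta_fe^{-\tau}-(w_f,y)\big).
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item Along causal curves in the diamond, $\tau$ increases and $ds\le r\,d\tau.$
\item If $f\ge0$ on the diamond, then $\xi_f,\eta_f\ge0$ and $w_f$ lies in the closed cone over $\HH.$ If in addition $(f,f)=1,$ then $4\xi_f\eta_f\ge1$ and $f\ge r.$
\item Suppose $\la z,z\ra\ge0$ on the diamond, and let $S>0.$ There is $y_0\in\HH$ such that $r\cosh\dist(y,y_0)\le S$ at all points with $\la z,z\ra\le S^2.$
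\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:eval}) we can write
$$\sigma_z=r\,(-e^{-\tau}A-e^\tau B+2y),\qquad y=y(z)\in\{A,B\}^\perp .$$
From $(\sigma_z,\sigma_z)=0$ we get $(y,y)=-1,$ and pairing with $f$ gives (\ref{eq:decomp}). The constant $1$ has $\xi_1=\eta_1=1/d$ and $(w_1,w_1)=-4/d^2.$ Let $\HH$ be the sheet containing $\frac d2w_1.$ At the midpoint of the diamond $r=d/4$ and $\tau=0,$ so (\ref{eq:decomp}) gives $(w_1,y)<0$ there. By connectedness $y$ takes its values in $\HH.$

The map $(\tau,y)$ is onto $\R\times\HH.$ Indeed, for any such pair the quadric $Z=-e^{-\tau}A-e^\tau B+2y$ has $(Z,Z)=0$ and $(Z,1)<0.$ So it is a positive multiple of some $\sigma_z.$ The point $z$ depends continuously on $(\tau,y)$ and lies in $\{A>0,\,B>0\},$ and the diamond is a component of this set.

We have
$$\sigma(z,z')=-\tfrac12(\sigma_z,\sigma_{z'})=2rr'\big(\cosh\dist(y,y')-\cosh(\tau-\tau')\big),$$
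so the Lorentzian metric is $r^2(g_{\HH}-d\tau^2).$ As $A$ increases and $B$ decreases along causal curves, (i) follows.

If $f\ge0,$ the bracket in (\ref{eq:decomp}) is nonnegative on $\R\times\HH.$ Letting $\tau\to\pm\infty$ or $y\to\infty$ gives the first part of (ii). If $(f,f)=1,$ then $4\xi_f\eta_f=1-(w_f,w_f)\ge1,$ and $f\ge2r\sqrt{\xi_f\eta_f}\ge r.$

For (iii) take $f=\la z,z\ra+S^2.$ Then $(w_f,w_f)\le(f,f)=-4S^2,$ so $w_f=\lambda y_0$ with $y_0\in\HH$ and $\lambda\ge2S.$ Hence $f\ge2Sr\cosh\dist(y,y_0).$
\end{proof}

\section{The space of maximal graphs with prescribed singularities}\label{sec:main}

By a {\em wedge} we mean the intersection of two half-spaces of $\R^n$ with different inner unit normals. In particular slabs are wedges, and every bounded set lies in a wedge. The goal of this section is the following result.

\begin{quote}
{\bf Main Theorem} {\em Let $u,v:\R^n\to\R$ be $1$-Lipschitz and weakly maximal on $\{u\ne v\}.$
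\begin{enumerate}[(a)]
\item The set $\{u\ne v\}$ has at most two connected components.
\item If it is contained in a half-space, it has at most one.
\item No component is contained in a wedge.
\item Suppose that $\{u\neq v\}$ has two components or is contained in a half-space, and that $\limsup_{x\to\infty}\max(|u|,|v|)/|x|<1.$ Then every component $U$ satisfies
$$\limsup_{x\in U,\ x\to\infty}\frac{|u(x)-v(x)|}{|x|}>0 .$$
\end{enumerate}}
\end{quote}

In Subsection \ref{sub:barriers} we construct the superharmonic functions mentioned in the introduction. In Subsection \ref{sub:length} we estimate them along causal curves. Subsection \ref{sub:var} studies a longest curve for a conformal metric built from them, and Subsection \ref{sub:proof} concludes.

We fix a pocket $P$ over a component $U\ne\R^n.$ After a translation, the origin lies on the graph of $u$ over $\partial U.$ After a homothety, $P_2$ contains a vertical segment. By Lemma \ref{lem:pocket},
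\begin{equation}\label{eq:proper}
\la z,z\ra\ge0\ \mbox{ on }P,\qquad \la z,z\ra\ge|z|\ge1\ \mbox{ on }P_1 .
\end{equation}

\subsection{Constructing barriers}\label{sub:barriers}

\begin{definition}[barriers]
Let $\cF$ be a nonempty family of quadrics, each satisfying $(f,f)=1,$ $\alpha_f\ge0,$ and $f\ge0$ on $P.$ The function $m=\inf_{f\in\cF}f$ on $P_1$ is a {\em barrier} if:
\begin{enumerate}[(B1)]
\item the infimum is attained at every point of $P_1;$
\item $(f,g)\,m^2\le2fg$ on $P_1$ for all $f,g\in\cF;$
\item $\Delta_\Pi m\le0$ for every spacelike hyperplane $\Pi,$ at every interior point of $P_1$ where $m$ has a second order Taylor expansion.
\end{enumerate}
Let $0<\delta\le1.$ Two barriers with families $\cF_1,\cF_2$ are {\em $\delta$-transversal} if $(f,g)\le1-\delta$ for all $f\in\cF_1$ and $g\in\cF_2.$
\end{definition}

If $U\subset\{x\cdot{\bf n}>c\}$ with $|{\bf n}|=1,$ the single function $x\cdot{\bf n}-c$ is a barrier. We call it the barrier of that half-space.

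\begin{remark}\label{re:lip}
Let $f\in\cF$ and $z\in P_1.$ The closure of the diamond with vertices $z\pm\e$ lies in $P,$ so $f(z)\ge1/2$ by Lemma \ref{lem:diamond}(ii). For every unit vector ${\bf n}\in\R^n,$ the function $f$ is affine and nonnegative on the lightlike segment with endpoints $z\pm\frac12({\bf n},1).$ Hence $|Df(z)|\le2f(z).$ Since $4\alpha_ff=\la\nabla f,\nabla f\ra-1,$ we also get $\alpha_f\le f(z).$

Consequently $m\ge1/2,$ the function $\log m$ is $2$-Lipschitz on convex subsets of $P_1,$ and in the interior of $P_1$ the barrier $m$ is locally a minimum of functions with uniformly bounded $C^2$ norms. In particular it is locally semiconcave.
\end{remark}

Now let $Q$ be another pocket. Let $\cN_Q$ be the closure, in the space of quadrics, of the cone $\{\lambda\sigma_q:\lambda\ge0,\ q\in Q\},$ and put
$$\cF_Q=\{f+g\;:\;f,g\in\cN_Q,\ (f,g)=1/2\},\qquad m_Q=\inf_{h\in\cF_Q}h .$$
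The proof below shows that $m_Q(z)^2$ is the infimum of $\sigma(z,p)\sigma(z,q)/|\sigma(p,q)|$ over the timelike separated pairs $p,q\in Q.$

\begin{proposition}\label{pro:barrier}
$m_Q$ is a barrier.
\end{proposition}

\begin{proof}
Write $m=m_Q.$ Every $f\in\cN_Q$ has $(f,f)=0$ and is nonnegative on $P.$ It is either affine or a positive multiple of $\sigma_q$ with $q\in Q.$ The family $\cF_Q$ is nonempty, because $Q$ contains timelike separated points, and its elements have the three properties required in the definition.

Let $z\in P_1.$ By Lemma \ref{lem:pocket}(iii), $\alpha_f+|Df(z)|\le3f(z)$ for $f\in\cN_Q.$ So nonzero elements of $\cN_Q$ are positive at $z,$ and $\{f\in\cN_Q:f(z)=1\}$ is compact. Therefore $(f,g)/(f(z)g(z))$ has a positive maximum over pairs of nonzero elements. Rescaling such a pair to have $f(z)=g(z)$ and $(f,g)=1/2,$ we obtain (B1) and
\begin{equation}\label{eq:mQ}
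m(z)^2=\min\Big\{\frac{2f(z)g(z)}{(f,g)}\;:\;f,g\in\cN_Q,\ (f,g)>0\Big\}.
\end{equation}
Thus $(f,g)m^2\le2fg$ for all $f,g\in\cN_Q,$ and (B2) follows by bilinearity.

To prove (B3), fix $z$ and $\Pi$ as in that condition, and a minimizing pair $f,g$ in (\ref{eq:mQ}).

\begin{quote}
{\bf Claim 1:} {\em If $f$ is a multiple of $\sigma_p,$ then $p$ is a regular point of a face of $Q,$ and the vector $N=\nabla\log\sigma_z-\nabla\log|g|$ is normal to the face at $p.$}
\end{quote}

We have $g(p)<0,$ since $(f,g)>0.$ By Lemma \ref{lem:pocket}(i), the elements of $\cN_Q$ are nonnegative on the graph over $\{u=v\},$ so $p$ lies over $\{u\ne v\}.$ The point $p$ is a local minimum on $Q$ of $\log\sigma_z-\log|g|.$ By (\ref{eq:diff}) and (\ref{eq:eval}),
$$\la N,N\ra=\frac{4g(z)}{\sigma(z,p)\,g(p)}<0 .$$
Hence $N$ is not orthogonal to any lightlike vector. So $p$ is not interior to $Q,$ nor to a lightlike segment contained in $Q.$ The claim follows, and it also holds with $f$ and $g$ exchanged.

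\medskip
We move $z$ along the lines $z+se_j,$ where $(e_j)$ is an orthonormal basis of $\Pi.$ We move a point $p$ as in Claim 1 along the geodesics of its face whose velocities form an orthonormal tangent basis $(e_j^p),$ to be chosen. In both cases the $n$ initial accelerations add up to zero, since the face is maximal. For a function $\Psi$ of the moving points, let $\cL\Psi$ be the sum over $j$ of the second derivatives at $s=0,$ when all the points move along their $j$-th curves.

Let $a,b$ be two of the moving points, and let $I_{ab}X=X-2\la X,a-b\ra(a-b)/\sigma(a,b)$ be the reflection in $(a-b)^\perp.$ For $\ell=\log|\sigma(a,b)|$ we have
$$\cL\ell=\sum_j\Big(\frac{2\la e^a_j-e^b_j,e^a_j-e^b_j\ra}{\sigma(a,b)}-\frac{4\la a-b,e^a_j-e^b_j\ra^2}{\sigma(a,b)^2}\Big),$$
which can be rewritten as
\begin{equation}\label{eq:edge}
\cL\ell=\frac{2}{\sigma(a,b)}\sum_j\la e^a_j-I_{ab}e^b_j,\,e^a_j-I_{ab}e^b_j\ra-|\nabla^\top_a\ell|^2-|\nabla^\top_b\ell|^2 .
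\end{equation}
Here $\nabla_a^\top$ is the gradient in the variable $a$ along the span of $(e^a_j).$ For an affine function $h$ of one point, $\cL\log|h|=-|\nabla^\top\log|h||^2.$

Any spacelike hyperplane $\Pi'$ has an orthonormal basis $(e_j')$ with
\begin{equation}\label{eq:boost}
\sum_j\la e_j-e_j',e_j-e_j'\ra\le0 .
\end{equation}
Indeed, take the image of $(e_j)$ under the boost which fixes $\Pi\cap\Pi'$ and maps $\Pi$ to $\Pi'.$ The sum equals $2-2\cosh\vartheta,$ where $\vartheta$ is the angle of the boost.

Let $\Psi=\log\big(2f(z)g(z)/(f,g)\big).$ We regard it as a function of $z$ and of the vertices of those among $f,g$ which are not affine.

\begin{quote}
{\bf Claim 2:} {\em The bases can be chosen so that $\cL\Psi\le-|\nabla_\Pi\log f|^2-|\nabla_\Pi\log g|^2$ at $z.$}
\end{quote}

If $f$ and $g$ are affine, equality holds. If $f=\sigma_p$ and $g$ is affine, then
$$\Psi=\log\sigma(z,p)+\log g(z)-\log|g(p)|.$$
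Choose $(e^p_j)$ so that $e'_j=I_{zp}e^p_j$ satisfies (\ref{eq:boost}). The two gradient terms at $p$ cancel by Claim 1, and (\ref{eq:edge}) gives the inequality.

Up to symmetry and constant factors, the remaining case is $f=\sigma_p,$ $g=\sigma_q.$ Then
$$\Psi=\log\sigma(z,p)+\log\sigma(z,q)-\log|\sigma(p,q)|.$$
The vector $p-q$ is timelike and $\sigma(z,p)>0,$ so $z,p,q$ span a Lorentzian affine plane. Let $V$ be its direction. Let $o$ be the point of this plane with $\sigma(o,z)=\sigma(o,p)=\sigma(o,q).$ For distinct $a,b\in\{z,p,q\}$ we have $\la a-o,a-b\ra=\sigma(a,b)/2\neq0.$ Therefore $I_{ab}$ fixes $V^\perp$ pointwise and maps $a-o$ to $b-o.$ So the three reflections identify the three hyperplanes
$$\Pi_a=V^\perp\oplus\R(a-o),\qquad a\in\{z,p,q\},$$
in a consistent way: $I_{pq}I_{zq}=I_{zp}$ on $\Pi_z.$

The normal of Claim 1 is $N=2(p-z)/\sigma(z,p)-2(p-q)/\sigma(p,q).$ It lies in $V$ and is orthogonal to $p-o.$ Hence $\Pi_p$ is the tangent hyperplane of the face at $p,$ and likewise for $q.$ In particular $\Pi_z$ is spacelike. Choose a basis $(e_j')$ of $\Pi_z$ satisfying (\ref{eq:boost}), and put $e^p_j=I_{zp}e'_j$ and $e^q_j=I_{zq}e'_j.$ The first term in (\ref{eq:edge}) is then nonpositive for the pairs $(z,p)$ and $(z,q),$ and zero for the pair $(p,q).$ The gradient terms at $p$ and at $q$ cancel by Claim 1. This proves Claim 2.

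\medskip
By (\ref{eq:mQ}), the function $\Psi-2\log m(z)$ has a minimum at the given configuration. Hence $2\nabla\log m=\nabla\log f+\nabla\log g$ at $z,$ and
$$2\Delta_\Pi\log m\le\cL\Psi\le-\tfrac12|\nabla_\Pi\log(fg)|^2=-2|\nabla_\Pi\log m|^2 .$$
This is (B3).
\end{proof}

\begin{lemma}\label{lem:transversal}
In each of the following cases $P$ has two barriers which are $\delta$-transversal for some $\delta>0:$
\begin{enumerate}[(i)]
\item there are two other pockets;
\item there is another pocket, and $\{u\ne v\}$ lies in a half-space;
\item $U$ lies in a wedge.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) take the barriers of the other pockets $Q,Q'.$ We have $(\sigma_q,\sigma_{q'})=-2\sigma(q,q')\le0$ for $q\in Q$ and $q'\in Q',$ so $\delta=1$ works. In case (ii) take $m_Q$ and the barrier $f$ of the half-space. Then $(f,\sigma_q)=-2f(q)\le0$ for $q\in Q,$ and again $\delta=1$ works. In case (iii) the barriers of the two half-spaces have $(f,g)={\bf n}_1\cdot{\bf n}_2<1.$
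\end{proof}

\subsection{Barriers along causal curves}\label{sub:length}

When the faces of $P$ are nearly lightlike, a causal curve in $P\cap\{\la z,z\ra\le S^2\}$ can be much longer than $S.$ The next lemma controls this effect. It is the reason why no assumption at infinity is needed.

\begin{lemma}\label{lem:length}
Let $m$ be a barrier, $\gamma$ a causal curve in $P_1,$ $S\ge1,$ and $G=\gamma\cap\{\la z,z\ra\le S^2\}.$
\begin{enumerate}[(i)]
\item For $0\le\theta<1$ we have $\int_Gm^{\theta-1}ds\le2S^\theta\log(4S^2).$
\item For $K\ge4,$ the length of $G\cap\{4S\le m\le KS\}$ is at most $CS\log K,$ where $C$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $G\neq\emptyset.$ By (\ref{eq:proper}), $G$ is compact and $|z|\le S^2$ on it. Let $z_-$ and $z_+$ be its first and last points. The diamond with vertices $a=z_--\e$ and $b=z_++\e$ lies in $P,$ contains the arc of $\gamma$ from $z_-$ to $z_+,$ and has $d\le4S^2.$ We use Lemma \ref{lem:diamond} in this diamond.

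By the reverse triangle inequality, $-\sigma_a$ and $-\sigma_b$ take values in $[1,d^2]$ on $G,$ so $|\tau|\le\log d$ there. Also $m\ge r$ and $r\le S$ on $G.$ Hence $m^{\theta-1}ds\le r^\theta d\tau\le S^\theta d\tau,$ which proves (i).

To prove (ii), split the set in question into the parts $E_j,$ $j\ge0,$ on which $2^{-j-1}S<r\le2^{-j}S.$ Fix $j,$ and put $H=2^{j+2}K$ and $L=\log(8H^4).$ On $E_j$ we have $m/r\le H$ and, by Lemma \ref{lem:diamond}(iii), $e^{\dist(y,y_0)}\le H.$

\begin{quote}
{\bf Claim:} {\em There are no points $z',z,z''\in E_j$ with $\tau'+L\le\tau\le\tau''-L.$}
\end{quote}

Here $r,\tau,y$ denote values at $z,$ and primes refer to the other two points. Suppose such points exist. Take $f,g\in\cF$ with $f(z')=m(z')$ and $g(z'')=m(z'').$ The three terms in the bracket of (\ref{eq:decomp}) for $f$ at $z'$ are nonnegative, so each is at most $H.$ Using $4\xi_f\eta_f\ge1$ we get
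$$\eta_fe^{-\tau}\le He^{-L}\le1,\qquad X:=\xi_fe^\tau\ge\frac{e^L}{4H}=2H^3 .$$
Since $w_f$ lies in the closed cone over $\HH,$
$$-(w_f,y)\le-e^{\dist(y,y')}(w_f,y')\le H^3 .$$
Therefore $f(z)\le2rX.$ In the same way, $Y:=\eta_ge^{-\tau}\ge2H^3,$ $-(w_g,y)\le H^3$ and $g(z)\le2rY.$ Two vectors of the cone satisfy $(w_f,w_g)\ge-2(w_f,y)(w_g,y).$ So (\ref{eq:form}) gives
$$(f,g)\ge2XY-2H^6\ge XY .$$
Now (B2) yields $m(z)^2\le8r^2\le8S^2.$ This contradicts $m(z)\ge4S$ and proves the claim.

\medskip
By the claim, $\tau(E_j)$ is covered by two intervals of length $L.$ So $E_j$ has length at most $2^{1-j}SL.$ Since $L\le C(j+\log K),$ summation over $j$ gives (ii).
\end{proof}

\subsection{A longest curve}\label{sub:var}

Let $m_1,m_2$ be barriers and $\mu=\min(m_1,m_2).$ We assume either that they are $\delta$-transversal, or that $\delta=0.$ In the second case nothing is required, and $m_1=m_2$ is allowed.

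\begin{proposition}\label{pro:curve}
There is $c_0>0$ with the following property. For every $R_0\ge1$ and every sufficiently small $\kappa\in(0,1/8]$ there are $R\ge R_0,$ a timelike curve $\gamma\subset P_2$ and a probability measure $\nu$ on $\gamma$ such that:
\begin{enumerate}[(i)]
\item $\displaystyle d\nu\le\frac{2}{c_0R}\Big(\frac R\mu\Big)^{1-4\kappa}ds;$
\item the set $G=\gamma\cap\{\la z,z\ra\le25R^2\}$ has $\nu(G)\ge1/20;$
\item $\displaystyle(\delta+\kappa)\int_\gamma\Big(\frac R\mu\Big)^2d\nu\le300\,n\,\kappa.$
\end{enumerate}
\end{proposition}

\begin{proof}
We proceed in five steps.

\medskip\noindent{\em Step 1: the conformal factor.}
For $R\ge1$ put $\varrho=\la z,z\ra+R^2$ and
$$W_0=(m_1m_2)^{\frac12-2\kappa}\,\varrho^{3\kappa}\,R^{-\kappa}.$$
This is the geometric mean of $(h_1,h_2,h_3,h_4)=(m_1,m_2,\varrho,1/R)$ with the weights $(\theta_i)=(\frac12-2\kappa,\frac12-2\kappa,3\kappa,\kappa),$ which add up to $1.$ By Remark \ref{re:lip} and Alexandrov's theorem, $m_1$ and $m_2$ have second order expansions at almost every interior point of $P_1.$ At such a point, for every spacelike $\Pi,$
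$$\frac{\Delta_\Pi W_0}{W_0}=\sum_i\theta_i\frac{\Delta_\Pi h_i}{h_i}-\sum_{i<k}\theta_i\theta_k\,|\nabla_\Pi\log(h_i/h_k)|^2 .$$
The first sum is at most $6n\kappa/R^2,$ by (B3) and $\Delta_\Pi\varrho=2n.$ Each $m_i$ has the same value and gradient at the point as a quadric of its family. So (\ref{eq:proj}), (\ref{eq:diff}) and $\la\nabla f,\nabla f\ra=1+4\alpha_ff\ge1$ give
$$|\nabla_\Pi\log(m_1/m_2)|^2\ge\frac{\delta}{\mu^2},\qquad|\nabla_\Pi\log m_i|^2\ge\frac1{m_i^2}.$$
Since $\theta_1=\theta_2\ge1/4,$ we obtain
\begin{equation}\label{eq:W0}
\Delta_\Pi W_0\le\Big(\frac{6n\kappa}{R^2}-\frac{\delta+\kappa}{16\mu^2}\Big)W_0 .
\end{equation}
The function $W_0$ is locally semiconcave, so the singular part of its Hessian is negative semidefinite. Hence, for each fixed $\Pi,$ (\ref{eq:W0}) holds in the sense of distributions.

Let $W=W_R$ be the convolution of $W_0$ with a fixed smooth probability density supported in the Euclidean ball of radius $1/4.$ It is smooth and positive on a neighborhood of $P_2.$ By Remark \ref{re:lip} and (\ref{eq:proper}), the logarithms of $m_i,$ $\varrho$ and $W_0$ are $2$-Lipschitz on balls contained in $P_1.$ Also $R\,\partial_R\log W_0=\kappa(6R^2/\varrho-1).$ Therefore, on $P_2,$
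\begin{equation}\label{eq:W1}
\tfrac12W_0\le W\le2W_0,\qquad|D\log W|\le2,\qquad-\kappa\le R\,\partial_R\log W\le\kappa\Big(\frac{10R^2}{\varrho}-1\Big),
\end{equation}
and for every spacelike $\Pi,$
\begin{equation}\label{eq:W2}
\frac{\Delta_\Pi W}{W}\le\frac{6n\kappa}{R^2}-\frac{\delta+\kappa}{50\mu^2}.
\end{equation}
Since $\varrho\ge R^2\ge1,$ we also have
\begin{equation}\label{eq:W3}
W\ge\tfrac12\,\mu^{1-4\kappa}\varrho^{5\kappa/2}\ge\tfrac12\,R\,(\mu/R)^{1-4\kappa}.
\end{equation}

\medskip\noindent{\em Step 2: existence of a maximizer.}
Let
$$\Theta=\sup\Big\{\int_\gamma\frac{ds}{W_R}\;:\;\gamma\subset P_2\mbox{ causal},\ R\ge R_0\Big\}.$$
As $\kappa\to0$ with $R=R_0,$ the function $W_0$ tends to $\sqrt{m_1m_2}$ uniformly on a fixed vertical segment of $P_2.$ So there is $c_0>0,$ independent of $R_0,$ such that $\Theta\ge c_0$ when $\kappa$ is small enough in terms of $R_0.$ Fix such a $\kappa.$

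Apply Lemma \ref{lem:length}(i) to $m_1$ and $m_2,$ with $\theta=4\kappa$ and $S=2^{k+1}.$ Together with (\ref{eq:W3}) it gives, for all $\gamma,$ $R$ and $k\ge0,$
\begin{equation}\label{eq:tail}
\int_{\gamma\cap\{4^k\le\varrho\le4^{k+1}\}}\frac{ds}{W}\le C(k+1)2^{-\kappa k}.
\end{equation}
These bounds are summable. Hence $\Theta<\infty,$ and along a maximizing sequence $R$ stays bounded and the curves meet a fixed compact set. Pass to a subsequence for which $R$ converges and the curves converge locally uniformly to a causal curve $\gamma\subset P_2.$ The integral is upper semicontinuous on bounded time intervals, because $\sqrt{1-|x'|^2}$ is concave in $x'.$ The contribution of large $|t|$ is uniformly small by (\ref{eq:proper}) and (\ref{eq:tail}). So the supremum is attained at a pair $(\gamma,R).$ The curve $\gamma$ may be unbounded.

Put $d\nu=ds/(\Theta W).$ Then (i) follows from (\ref{eq:W3}). Increasing $R$ does not increase the integral, so $\int R\,\partial_R\log W\,d\nu\ge0.$ By (\ref{eq:W1}), this gives $\int(R^2/\varrho)\,d\nu\ge1/10.$ The integrand is at most $1$ on $G$ and at most $1/26$ off $G,$ so (ii) follows.

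\medskip\noindent{\em Step 3: the first variation.}
Put $\omega=1/W.$ By Lemma \ref{lem:pocket}(ii), every compact arc of $\gamma$ is a longest causal curve between its endpoints for the smooth metric $\omega^2\la\,,\ra.$ Hence $\gamma$ is a smooth geodesic of this metric, up to parameterization (see \cite[Chapter 4]{bee}). It is timelike because $\Theta>0.$ Parameterize it by $s,$ and let $T=\gamma'$ be the unit tangent. The geodesic equation reads
\begin{equation}\label{eq:geo}
(\omega T)'=-\nabla\omega .
\end{equation}

Suppose $\gamma$ has a last point $b.$ If a smooth curve in $P_2$ passes through $b$ with velocity $X,$ we can move the endpoint along it. The perturbed curves stay in $P_2$ by Lemma \ref{lem:pocket}(ii), and the first variation gives $\la T,X\ra=0.$ So $b$ is not interior to $P_2,$ nor to a lightlike segment in $P_2.$ As $\gamma$ is timelike, $t>u^-+2$ at $b.$ It follows that near $b$ the boundary of $P_2$ is the graph of $u^+-2,$ that this graph is a smooth maximal hypersurface there, and that $\gamma$ meets it orthogonally. The same holds at a first point, with $u^-+2.$

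\medskip\noindent{\em Step 4: the second variation.}
Let $(e_j)$ be an orthonormal frame of $\Pi=T^\perp$ along $\gamma$ with $e_j'=k_jT,$ where $k_j=\la e_j,T'\ra.$ By (\ref{eq:geo}), $k_j=-\partial_{e_j}\omega/\omega.$ Let $\lambda$ be a smooth function on $\gamma$ with compact support. It need not vanish at the endpoints. The length element of $\gamma+\epsilon\lambda e_j$ is
$$\sqrt{(1+\epsilon\lambda k_j)^2-\epsilon^2\lambda'^2}\;ds=\big(1+\epsilon\lambda k_j-\tfrac12\epsilon^2\lambda'^2+O(\epsilon^3)\big)ds .$$
So the second derivative at $\epsilon=0$ of its weighted length is
$$\int_\gamma\Big(\lambda^2\big(\partial_{e_j}^2\omega+2k_j\partial_{e_j}\omega\big)-\omega\lambda'^2\Big)ds=-\int_\gamma\Big(\lambda^2\,\frac{\partial^2_{e_j}W}{W}+\lambda'^2\Big)\frac{ds}W ,$$
where $\partial_{e_j}^2$ stands for the ambient Hessian in the direction $e_j.$

These curves must be corrected near each endpoint $b.$ Let $b_j(\epsilon)$ be the geodesic of $\partial P_2$ with $b_j(0)=b$ and $b_j'(0)=\lambda e_j.$ We add the term $\psi(s)\,(b_j(\epsilon)-b-\epsilon b_j'(0)),$ where $\psi$ is a cutoff supported near $b,$ equal to $1$ at $b$ and independent of $j.$ For small $\epsilon$ the corrected curves are timelike, and they lie in $P_2$ by Lemma \ref{lem:pocket}(ii). The correction changes the second derivative by a fixed linear function of $b_j''(0).$ Since $\partial P_2$ is maximal near $b,$ we have $\sum_jb_j''(0)=0.$ Summing over $j$ and using that $\gamma$ is a maximizer, we get
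\begin{equation}\label{eq:stab}
\int_\gamma\Big(\lambda^2\,\frac{\Delta_\Pi W}{W}+n\lambda'^2\Big)d\nu\ge0 .
\end{equation}

\medskip\noindent{\em Step 5: removing the cutoff.}
By (\ref{eq:geo}) and (\ref{eq:W1}), $|(\omega T)'|\le2\omega,$ which is integrable along $\gamma.$ So $|T|\le C_\gamma W$ for some constant $C_\gamma.$ On an unbounded end of $\gamma$ we have $\int|T|\,ds=\infty,$ and hence $\int W\,ds=\infty.$ Thus a primitive $\zeta$ of $W\,ds$ is a proper function on $\gamma.$

Take $\lambda=\chi(\zeta/k),$ where $\chi\in C_c^\infty(\R)$ and $\chi(0)=1.$ As $k\to\infty,$ $\lambda\to1$ boundedly, and
$$\int_\gamma\lambda'^2\,\frac{ds}W=\frac1{k^2}\int\chi'(\zeta/k)^2\,d\zeta\longrightarrow0 .$$
Inserting (\ref{eq:W2}) in (\ref{eq:stab}) and passing to the limit gives (iii).
\end{proof}

\subsection{Proof of the Main Theorem}\label{sub:proof}

Suppose that one of (a), (b), (c) fails. By Lemma \ref{lem:transversal}, some pocket $P$ has two $\delta$-transversal barriers with $\delta>0.$ Apply Proposition \ref{pro:curve} with $R_0=1,$ and put $S=5R.$

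For $j\ge2,$ Lemma \ref{lem:length}(ii), applied to $m_1$ and $m_2,$ shows that $G\cap\{2^jS\le\mu\le2^{j+1}S\}$ has length at most $CjR.$ On this set $(R/\mu)^{1-4\kappa}\le2^{-j/2}.$ By part (i) of the proposition,
$$\nu\big(G\cap\{\mu\ge2^JS\}\big)\le\frac{C}{c_0}\sum_{j\ge J}j\,2^{-j/2}\le\frac1{40}$$
for some $J$ which depends only on $c_0.$ By part (ii), $\nu\{\mu\le5\cdot2^JR\}\ge1/40.$ Then part (iii) gives
$$\frac{\delta}{1000\cdot4^J}\le300\,n\,\kappa .$$
The left side does not depend on $\kappa,$ which is arbitrarily small. This contradiction proves (a), (b) and (c).

Under the hypotheses of (d), the pocket $P$ over $U$ has a barrier $m,$ coming from the other pocket or from the half-space. Moreover $|z|^2\le C(\la z,z\ra+1)$ on $P.$ Apply Proposition \ref{pro:curve} with $m_1=m_2=m,$ $\delta=0$ and $R_0$ arbitrary. In what follows $c$ and $C$ denote positive constants independent of $R_0.$

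Let $\varepsilon=(12000\,n)^{-1/2}.$ By (iii), $\nu\{\mu\le\varepsilon R\}\le1/40.$ By (ii), $\nu(G\cap\{\mu>\varepsilon R\})\ge1/40.$ By (i), the length of $G$ is then at least $cR.$ So its first and last points $z_\pm=(x_\pm,t_\pm)$ satisfy $-\sigma(z_-,z_+)\ge cR^2$ and $|z_\pm|\le CR.$ Consequently
$$|u-v|(x_+)\ge t_+-u^-(x_+)\ge(t_+-t_-)-|x_+-x_-|=\frac{-\sigma(z_-,z_+)}{(t_+-t_-)+|x_+-x_-|}\ge cR .$$
Since $x_+\in U,$ $|x_+|\le CR$ and $R$ is arbitrarily large, this proves (d). \hfill$\Box$

\begin{corollary}[the Dirichlet problem]\label{co:convex}
Let $\Omega\ne\R^n$ be a convex open set, and let $u,v\in C^2(\Omega)\cap C(\overline\Omega)$ be solutions of (\ref{eq:max}) with $u=v$ on $\partial\Omega.$ If $\Omega$ is not a half-space, then $u=v.$ If $\Omega$ is a half-space, then $u=v,$ $u<v$ or $u>v$ throughout $\Omega.$
\end{corollary}

\begin{proof}
By convexity, $u$ and $v$ are $1$-Lipschitz on $\overline\Omega.$ Extend both outside $\Omega$ by the same $1$-Lipschitz extension of their boundary values. The resulting functions are $1$-Lipschitz on $\R^n.$ If $\Omega$ is not a half-space, it has two supporting half-spaces with different normals, and (c) applies. Otherwise use (b) and the strong maximum principle.
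\end{proof}

Let $F\subset\LL^{n+1}$ be a closed subset of an entire $1$-Lipschitz graph, and let $\Omega_F$ be the complement in $\R^n$ of its projection. We denote by $\Gg(F)$ the space of $1$-Lipschitz functions on $\R^n$ whose graph contains $F$ and which are maximal on $\Omega_F.$ It carries the topology of uniform convergence on compact sets. When $n=2$ and $F$ is discrete, $\Omega_F$ is connected, and $\Gg(F)$ contains all the complete embedded maximal surfaces with singular set $F.$

\begin{corollary}[data at infinity]\label{co:infinity}
Suppose $\Omega_F$ is connected. Let $u,v\in\Gg(F)$ satisfy $\limsup_{x\to\infty}|u(x)|/|x|<1$ and $u-v=o(|x|).$ If $u$ and $v$ agree at one point of $\Omega_F,$ then $u=v.$
\end{corollary}

\begin{proof}
By (a) and (d), the set $\{u\ne v\}$ has at most one component. So $u-v$ does not change sign, and the strong maximum principle applies.
\end{proof}

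We end with the result on moduli announced in the introduction. We write $F_k\to F$ if every point of $F$ is a limit of points of $F_k,$ and every subsequential limit of points of $F_k$ belongs to $F.$

\begin{theorem}[moduli]\label{th:moduli}
Let $n=2.$ Suppose that $\Omega_F$ is connected, and let $x_0\in\Omega_F.$ Then
$$\mathfrak{j}:\Gg(F)\to\R^3,\qquad\mathfrak{j}(u)=\big(u(x_0),Du(x_0)\big),$$
is a homeomorphism onto its image. In particular, $\Gg(F)$ has topological dimension at most $3.$

More generally, let $F_k\to F$ with $x_0\in\Omega_{F_k},$ and let $u_k\in\Gg(F_k)$ and $u\in\Gg(F).$ Then $u_k\to u$ uniformly on compact sets if and only if $\mathfrak{j}(u_k)\to\mathfrak{j}(u).$
\end{theorem}

\begin{proof}
We begin with a local statement.

\begin{quote}
{\bf Claim:} {\em Let $u,v$ be as in the Main Theorem, with $n=2.$ If $x_0$ is regular for both and $\mathfrak{j}(u)=\mathfrak{j}(v),$ then $u=v$ near $x_0.$}
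\end{quote}

Suppose not. Near $x_0$ the analytic function $w=u-v$ solves a linear elliptic equation. Its first nonzero Taylor term has degree at least $2,$ and is harmonic after a linear change of variables. So there are four open segments $s_1,\dots,s_4$ issuing from $x_0,$ in cyclic order, with $w>0$ on $s_1,s_3$ and $w<0$ on $s_2,s_4.$

If $s_1$ and $s_3$ were in the same component $U$ of $\{w\ne0\},$ there would be a simple closed polygon in $U\cup\{x_0\}$ which agrees with $s_1\cup\{x_0\}\cup s_3$ near $x_0.$ It would separate $s_2$ from $s_4,$ and so it would enclose a component of $\{w<0\}.$ This is impossible by (c). Hence $s_1,$ $s_2$ and $s_3$ lie in three different components, contrary to (a). The claim is proved.

\medskip
Next we recall a compactness property. If $h$ solves (\ref{eq:max}) on a disc of radius $\rho,$ the $1$-form $(h_{x_2}dx_1-h_{x_1}dx_2)/\sqrt{1-|Dh|^2}$ is the differential of a solution $h^*$ of the Euclidean minimal surface equation \cite{calabi}. Up to a rotation, $Dh$ is the horizontal part of the unit normal to the graph of $h^*.$ By the Heinz-Hopf estimate \cite{hopf}, the Gauss curvature of this graph over the center is at most $C\rho^{-2}(1+|Dh^*|^2)^{-1}$ in absolute value. It follows that
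\begin{equation}\label{eq:C2}
|D^2h|\le C/\rho\quad\mbox{at the center of the disc.}
\end{equation}

Now let $F_k,$ $u_k$ and $u$ be as in the statement. Under either of the two conditions, $u_k(x_0)$ is bounded. So the $u_k$ are locally uniformly bounded, and each compact subset of $\Omega_F$ lies in $\Omega_{F_k}$ for large $k.$ By (\ref{eq:C2}), every subsequence has a further subsequence which converges, locally uniformly on $\R^2$ and in $C^1_{\rm loc}(\Omega_F),$ to a $1$-Lipschitz function $v.$ In particular $u_k\to u$ implies $\mathfrak{j}(u_k)\to\mathfrak{j}(u).$

Conversely, assume $\mathfrak{j}(u_k)\to\mathfrak{j}(u),$ and let $v$ be any such limit. Its graph contains $F,$ it is weakly maximal on $\Omega_F$ by Theorem \ref{th:bs}, and $\mathfrak{j}(v)=\mathfrak{j}(u).$ The set of points of $\Omega_F$ where $u=v$ and $Du=Dv$ is nonempty and relatively closed. At each of its points $|Dv|<1,$ so the point is regular for $v.$ By the claim, the set is also open. Hence $v=u,$ and therefore $u_k\to u.$

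The first assertion follows by taking $F_k=F.$ Injectivity is the case of a constant sequence.
\end{proof}

\begin{remark}
The bound $3$ is attained by the spacelike planes, by the Lorentzian catenoids with a given vertex, and by the finite singular sets of \cite{fls1}. The singly periodic singular sets of \cite{fls2} carry two-parameter families. We do not determine the image of $\mathfrak{j}$ for a general $F,$ and we do not claim that it is always a manifold.
\end{remark}

\end{document}
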